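\documentclass[physrev]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Covariant conservation laws, splitting of the action and a converse to Noether's second theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a covariant conservation law of matter in a gauge or gravitational field is fixed, up to trivial terms, by the linear part of the symmetry it generates in flat space, and we give necessary and sufficient conditions for its existence. For scalar matter this yields all the laws. Lagrangians and currents are power series in the fields, with any number of derivatives. In gauge theories the results hold to all orders. In $D$-dimensional metric theories they hold through order $D-1$ in the curvature, and the condition is that the action split after a field redefinition. At order $D$ the splitting ceases to be necessary.
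\end{abstract}

\maketitle

\section{Introduction}

We first fix which conservation laws are to be counted. The fields are the gauge potential or metric $\zeta$, the matter fields $\psi$, and possibly further fields $\chi$, such as torsion or nonmetricity. Given an invariant Lagrangian $L$, we put $E=\delta L/\delta\psi$ and write $U\approx0$ when $U$ is a linear combination of $E$ and its derivatives. No equation is imposed on $\zeta$ or $\chi$. Any other field whose equation is used is counted among the $\psi$.

\begin{definition}
A covariant conservation law, or simply a \emph{law}, is a local covariant current $j$ with $\nabla\cdot j\approx0$. It is a current $j^\mu_a$ in a gauge theory and a symmetric tensor $j^{\mu\nu}$ in a metric theory.
\end{definition}

\begin{definition}
A law is \emph{trivial} if $j\approx j'$ with $\nabla\cdot j'=0$ identically. Two laws are \emph{equivalent} if their difference is trivial.
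\end{definition}

Barros e S\'a, Pinto and Trindade \cite{bpt} gave three sufficient conditions for Noether's second theorem to produce a law: $\zeta$ is a background field, or the action splits, or the Lagrangian contains invariants of $\zeta$. In all three cases there are no fields $\chi$ and only the equations of $\psi$ are used, so their currents are laws in the sense above. For metric-affine and Poincar\'e gauge theories they found that the Noether identity is not a conservation law. This leaves two questions. When the Noether current is not conserved, can another current be? When it is conserved, is it the only one?

We answer both for power series about flat space, assuming that the matter fields have no gauge invariance of their own. The results are the following.

\begin{enumerate}
\item A law is determined up to equivalence by its \emph{symbol}, the linear part of the symmetry that it generates in flat space. Hence there are finitely many independent laws, although the number of derivatives is not bounded (Theorem \ref{t1}).
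\item In a metric theory, the energy and momentum of a set of matter fields extend to a law \emph{if and only if} a local redefinition of $\psi$ confines these fields to a term of the action containing only them and the metric. In a gauge theory the necessary and sufficient condition is an algebraic identity for the Lagrangian (Theorem \ref{t2}).
\item For scalar matter in $D\geq4$, with a restriction on massless fields in the gauge case, there are no other laws (Theorem \ref{t3}).
\item In metric theories these statements hold modulo terms with $D$ or more curvature factors. For the second one this bound is optimal (Sec.~\ref{special}).
\end{enumerate}

The closest earlier results are uniqueness theorems for energy-momentum tensors under restrictions on the fields or on the form of the tensor \cite{lov,and,ns}, and the obstruction that background fields pose to the conservation of the Hilbert tensor \cite{kos}. Identically conserved tensors of the metric, which we count as trivial, are locally variational through third order \cite{ap} but not in general \cite{nn}. We borrow the covariant variables and the Koszul complex from local BRST theory \cite{bbh}, and the description of interactions by polynomials in on-shell momenta from effective field theory \cite{hlmm}. Two guiding ideas come from scattering theory: symmetries are fixed by their action on one particle \cite{cm}, and interacting particles must enter a conserved sum of momenta with equal weights \cite{wei}.

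Section \ref{local} defines the symbol. Section \ref{linear} treats the linearized theory, and Sec.~\ref{killing} connects it to curved backgrounds. Uniqueness is proved in Sec.~\ref{unique} and existence in Sec.~\ref{exist}. Sections \ref{examples} and \ref{special} contain examples and special cases.

\section{Local expressions and the symbol of a law}\label{local}

Let $D\geq3$. In the \emph{gauge case}, spacetime is Minkowskian, $\zeta$ is the potential of a compact group $G$, and $\delta_\ep\zeta=\nabla_\mu\ep$. In the \emph{metric case}, $\delta_\ep\zeta=2\nabla_{(\mu}\ep_{\nu)}$, and $\delta_\ep\psi$ is the Lie derivative (Kosmann's, for spinors). Let $H$ be the connected Lorentz spin group, times $G$ in the gauge case. The fields $\psi$ and $\chi$ have commuting components and lie in finite-dimensional real representations of $H$. That of $\psi$ is called $V$.

We use the standard covariant variables \cite{bbh}. The derivatives of $\zeta$ at a point can be traded for two independent sets $(u,w)$. The $u$ are the totally symmetrized derivatives of the potential, or else $g_{\mu\nu}$ and the totally symmetrized derivatives of the Christoffel symbols, starting at order zero. The $w$ are the independent components of the symmetrized covariant derivatives of the curvature. Covariant quantities are the $H$-equivariant functions of $w$ and of the symmetrized covariant derivatives of $\psi$ and $\chi$, in an orthonormal frame.

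Each such factor in a monomial is called a \emph{leg}. We assign degree 1 to a matter leg, degree 2 to a $\chi$ leg or a curvature leg, and degree 0 to $\ep$ and its derivatives. A \emph{local expression} is a formal series with one equivariant polynomial in each degree, and differential operators likewise have finitely many terms in each degree. On these variables $\nabla_\mu$ equals the flat derivative $\partial_\mu$ plus terms with more curvature legs. Finite-dimensional representations of $H$ are completely reducible, so all the linear choices below can be made equivariantly.

\medskip
\noindent{\bf Convention} {\it In the metric case, the terms with $D$ or more curvature legs form an ideal $O(R^D)$ that is stable under $\nabla$. All equations, including those in Definitions 1 and 2, hold modulo this ideal unless they are called exact. Every necessary condition therefore applies to exact laws. In the gauge case nothing is discarded.}
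\medskip

Dropping divergences and terms independent of $\psi$, we assume that
\begin{equation}
L=\tfrac12\,\psi\cdot{\cal E}(\nabla)\psi+(\text{degree}\geq3),\qquad \det{\cal E}(p)=\kappa(p^2)\not\equiv0, \label{L}
\end{equation}
where ${\cal E}$ is a self-adjoint matrix differential operator with constant coefficients. This covers Klein--Gordon, Dirac, Proca and auxiliary fields with arbitrary local interactions. The lowest part of $E$ is $E_0={\cal E}(\partial)\psi$.

Write $\doteq$ for equality up to a divergence and $\dagger$ for the formal adjoint. Multiplying $\nabla\cdot j\approx0$ by $\ep$ and integrating by parts gives
\begin{equation}
j\cdot\delta_\ep\zeta+E\cdot Q\doteq0, \label{char}
\end{equation}
where $Q$ is $V$-valued and linear in $\ep$ and its derivatives. Conversely, varying $\ep$ in Eq.~\eqref{char} gives $\nabla\cdot j\approx0$. In the absence of $\chi$, Noether's second theorem is Eq.~\eqref{char} with $Q=\delta_\ep\psi$ and with $j$ the variational derivative of the action with respect to $\zeta$.

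\begin{definition}
The \emph{symbol} of $Q$ is its part of degree at most 1, taken modulo $E_0$ and its derivatives, with $\ep$ restricted to constants (gauge case) or to flat Killing vectors (metric case).
\end{definition}

\section{On-shell vertices of the linearized theory}\label{linear}

By a \emph{module} we mean a module over $\R[\partial_0,\dots,\partial_{D-1}]$. Tensor products are over $\R$, and $\partial$ acts on them by the Leibniz rule. The matter legs span a free module $\Psi$, and the $\chi$ legs a free module $X$. The curvature legs span the module $W$ of linear invariants of the linearized field $\zeta$. Thus $W$ is the kernel of a map from a free module $W_0$ to another free module, namely the linearized gauge variation. Let $M$ be the quotient of $\Psi$ by $E_0$ and its derivatives. Let $K_0$ be spanned by $\ep^a$ with $\partial\ep^a=0$, or by $\ep_\mu$ and $\omega_{\mu\nu}=-\omega_{\nu\mu}$ with $\partial_\mu\ep_\nu=\omega_{\mu\nu}$ and $\partial\omega=0$.

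By polarization, a polynomial with $n$ matter legs, $a$ curvature legs and $b$ legs $\chi$ is an element of $\Psi^{\otimes n}\otimes W^{\otimes a}\otimes X^{\otimes b}$ that is symmetric in like legs. The \emph{momenta} $p_i$ and $k_l$ denote $\partial$ acting on the $i$th matter leg and on the $l$th curvature leg. For any module $B$, the space of \emph{vertices} is
\begin{equation}
{\cal V}_n(B)=(M^{\otimes n}\otimes B)/\{\text{divergences}\}.
\end{equation}

Call $B$ \emph{regular} if every nonzero polynomial in $\partial$ is injective on $B\otimes Y$ for every module $Y$. A free module is regular, as one sees from the terms of highest order in its momentum. Submodules and extensions of regular modules are regular, and so is the tensor product of a regular module with any module.

We use one fact from commutative algebra. If a finitely generated module over a polynomial ring has a free resolution of length $r$, its associated primes have codimension at most $r$ (by the Auslander--Buchsbaum formula \cite{eis}). Consequently:

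\medskip
\noindent(U) {\it An element annihilated by some polynomials is zero if their common complex zeros in the support of the module have codimension greater than $r$ in the ambient space.}

\begin{lemma}\label{l1}
Let $Q$ be a $V$-valued polynomial with $n-1$ matter legs and coefficients in a module $B$, such that $E_0\cdot Q\doteq0$.
\begin{enumerate}
\item If $Q$ vanishes modulo $E_0$, then $Q=\mu E_0$ for a skew-adjoint operator $\mu$.
\item $Q$ vanishes modulo $E_0$ if $B$ is regular, or if $n\geq3$ and $B$ is $\R$ or $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the complex $\Psi^*\to\Psi$, where $\Psi^*$ is free on odd generators $\psi^*$ that are mapped to $E_0$. The map is injective because $\kappa\not\equiv0$, so $C$ resolves $M$. Let $C_n(B)$ be $C^{\otimes n}\otimes B$ modulo divergences. Integrating by parts off the first leg identifies it with the mapping cone of ${\cal E}(\partial)$ acting on $V$-valued elements of $C^{\otimes(n-1)}\otimes B$. By the K\"unneth formula, the only homology of this last complex is $Y=M^{\otimes(n-1)}\otimes B$. So $C_n(B)$ has no homology above the first, and
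\begin{equation}
0\to H_1\big(C_n(B)\big)\to Y\otimes V\xrightarrow{\ {\cal E}(\partial)\ }Y\otimes V^*\to{\cal V}_n(B)\to0 \label{seq}
\end{equation}
is exact.
\begin{enumerate}
\item The cycle $\psi^*\cdot Q$ is sent to a nonzero multiple of $Q$ modulo $E_0$ in $Y\otimes V$. If this vanishes, the cycle is a boundary. After symmetrization over the legs, it is the boundary of $\frac12\psi^*\cdot\mu\psi^*$ with $\mu$ skew-adjoint. Up to the sign of $\mu$, this says that $Q=\mu E_0$.
\item We show that $H_1=0$. After multiplication by the adjugate of ${\cal E}$, it suffices that $\kappa(\partial^2)$ be injective on $Y$. This holds if $B$ is regular. For $B=\R$, the module $Y$ has a free resolution of length $n-1$ over the polynomials in its $n-1$ momenta. Its support lies in a union of products of quadrics $p_i^2=c_i$, which are irreducible since $D\geq3$. For $n\geq3$ the function $(\sum p_i)^2$ is not constant on any such product, so (U) applies. Finally, $K_0$ is an iterated extension of copies of $\R$. \qedhere
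\end{enumerate}
\end{proof}

\begin{lemma}\label{l2}
Let $B=W^{\otimes a}\otimes X^{\otimes b}$, with $a<D$, $n\geq1$ and $n+2a+2b\geq3$. Let $q=\sum_i\lambda_ip_i$, where the numbers $\lambda_i$ are not all equal if $b=0$, and not all zero if $b>0$. If $v\in{\cal V}_n(B)$ is annihilated by all components of
\begin{equation}
\Omega=q\wedge k_1\wedge\dots\wedge k_a,
\end{equation}
then $v=0$.
\end{lemma}

\begin{proof}
Put $B_0=W_0^{\otimes a}\otimes X^{\otimes b}$. The module $B_0/B$ is regular, being an iterated extension of modules with a factor $W_0/W$. By Eq.~\eqref{seq} and the snake lemma, ${\cal V}_n(B)$ embeds in ${\cal V}_n(B_0)$. By the previous proof, $C_n(B_0)$ is a free resolution of ${\cal V}_n(B_0)$ of length $n$, over the polynomials on the space of momenta with zero sum. The support lies in $Z=\{\kappa(p_i^2)=0\text{ for all }i\}$. By (U), it remains to show that $Z\cap\{\Omega=0\}$ has codimension greater than $n$.

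If $b>0$, eliminate the momentum of one $\chi$ leg. The other momenta are independent, and each component of $Z$ is a product of $n$ quadrics and an affine space. The polynomial $\Omega$ is nonzero, since $a+1\leq D$, and has degree at most one in each $p_i$. None of these quadrics lies in a hyperplane, so $\Omega$ vanishes on no component of $Z$.

If $b=0$ and $a>0$, eliminate $k_1$. Then
\begin{equation}
\Omega=-\sum_{i<i'}(\lambda_i-\lambda_{i'})\,p_i\wedge p_{i'}\wedge k_2\wedge\dots\wedge k_a,
\end{equation}
and the same argument applies.

If $a=b=0$, label the legs so that $\lambda_1\neq\lambda_n$ and eliminate $p_n$. The equation $q=0$ fixes $p_1$ in terms of $p_2,\dots,p_{n-1}$, each of which lies on a quadric. The codimension is at least $D+n-2>n$.
\end{proof}

\section{Killing parameters in curved backgrounds}\label{killing}

For local expressions linear in $\ep$, write $U\simeq U'$ if $U-U'={\cal B}(\delta_\ep\zeta)$ for some differential operator ${\cal B}$. This relation is preserved by $\nabla$ and by $\delta/\delta\psi$. Call an expression \emph{reduced} if $\ep$ enters only undifferentiated or, in the metric case, through $\omega_{\mu\nu}=\nabla_{[\mu}\ep_{\nu]}$.

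Since $(u,w)$ are coordinates, the expressions ${\cal B}(\delta_\ep\zeta)$ are the linear combinations of the $\delta_\ep u$ and $\delta_\ep w$. The $\delta_\ep u$ are related by a triangular substitution to the derivatives of $\ep$ other than $\omega$. Hence every expression is $\simeq$ to a reduced one of no lower degree, and a reduced expression is $\simeq0$ precisely when it has the form $\sum_wc_w\,\delta_\ep w$, with
\begin{equation}
\delta_\ep w=[w,\ep]\quad\text{(gauge)},\qquad \delta_\ep w=\ep^\mu\nabla_\mu w+\omega\cdot w\quad\text{(metric)}. \label{rel}
\end{equation}
Here $\omega\cdot w$ is an infinitesimal Lorentz transformation. This is the usual prolongation of Killing's equation \cite{nom}.

Let $\delta^{(l)}$ be the operation \eqref{rel} on the $l$th curvature leg, with $\partial$ in place of $\nabla$. It commutes with the total derivative, so
\begin{equation}
K_a=(W^{\otimes a}\otimes K_0)\Big/\sum_{l=1}^a\delta^{(l)}W^{\otimes a}
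\end{equation}
is a module. For a reduced $U$ of degree at least $d$, let $[U]_d$ be its part of degree $d$, regarded as a polynomial in the matter legs with coefficients in the modules $K_a\otimes X^{\otimes b}$. In the metric case only $a<D$ occurs.

\begin{lemma}\label{l3}
With this notation:
\begin{enumerate}
\item $U$ is $\simeq$ to an expression of degree greater than $d$ if and only if $[U]_d=0$.
\item If $U$ is $\simeq$ to a divergence plus terms of degree greater than $d$, then the terms of $[U]_d$ that contain matter legs form a divergence.
\item $K_a$ is regular for $a\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the statements in turn.
\begin{enumerate}
\item If $[U]_d=0$, the part of degree $d$ is cancelled by subtracting some $\sum c_w\delta_\ep w$. For the converse, we must show that the lowest part of any such sum vanishes in $K_a$. In the gauge case this holds because Eq.~\eqref{rel} is homogeneous. In the metric case the coefficient of $\ep$ in $\sum_l\delta^{(l)}c_l$ is $\sum_lk_lc_l$, and
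\begin{equation}
\textstyle\sum_lk_lc_l=0\quad\Rightarrow\quad c_1=\dots=c_a=0, \label{inj}
\end{equation}
because fewer than $D$ generic vectors are independent and $W^{\otimes a}\subset W_0^{\otimes a}$. So the lowest part of the coefficients $c_w$ cannot cancel. The lowest part of the sum is therefore of the form $\sum_l\delta^{(l)}c_l$.

\item The operator $\delta/\delta\psi$ annihilates divergences and lowers the degree by at most one. By statement 1, the flat variational derivative of $[U]_d$ vanishes. Now use $nP\doteq\psi\cdot\delta P/\delta\psi$, which holds for any polynomial $P$ with $n$ matter legs.

\item In the gauge case $\delta^{(l)}$ acts only on Lie algebra indices. Hence $K_a$ is a finite sum of copies of the $a$th tensor power of the module $W$ of a single Maxwell field, and is regular. In the metric case consider the module map
\begin{equation}
\pi:K_a\to W^{\otimes a}\otimes\Lambda^{a+1}\R^D,\qquad y^\mu\ep_\mu+z^{\mu\nu}\omega_{\mu\nu}\mapsto y\wedge k_1\wedge\dots\wedge k_a. \label{pi}
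\end{equation}
Its image is regular. If $y\wedge k_1\wedge\dots\wedge k_a=0$, then $y=\sum k_lc_l$ with $c_l$ rational in the momenta. By Cramer's rule, $mc_l\in W^{\otimes a}$ for every $a\times a$ minor $m$ of $(k_1,\dots,k_a)$. Since $a<D$, there are two coprime minors, so $c_l\in W_0^{\otimes a}$. Moreover $W^{\otimes a}$ is the kernel of a map from $W_0^{\otimes a}$ to a module that is free over all the momenta, so $c_l\in W^{\otimes a}$. Subtracting $\sum\delta^{(l)}c_l$ then removes $y$. Thus $\ker\pi$ consists of the elements $z^{\mu\nu}\omega_{\mu\nu}$, and by Eq.~\eqref{inj} it is isomorphic to $W^{\otimes a}\otimes\Lambda^2\R^D$. So $K_a$ is an extension of regular modules. \qedhere
\end{enumerate}
\end{proof}

\section{Uniqueness of covariant conservation laws}\label{unique}

\begin{lemma}\label{l4}
Let $Q$ have vanishing symbol, and let $E\cdot Q$ be $\simeq$ to a divergence plus terms of degree greater than $d$. Then $Q\simeq\mu E+Q'$, with $\mu$ skew-adjoint and $Q'$ of degree at least $d$. For $d=\infty$ one has $Q\simeq\mu E$.
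\end{lemma}

\begin{proof}
Take $Q$ reduced, with lowest degree $e<d$. Lemma \ref{l3} gives $E_0\cdot[Q]_e\doteq0$. Separate this equation by the numbers $n,a,b$ of legs, so that the coefficients lie in $B=K_a\otimes X^{\otimes b}$. If $a+b>0$, then $B$ is regular. If $a=b=0$ and $e\geq2$, then $B=K_0$ and $n\geq3$. If $e\leq1$, then $[Q]_e$ vanishes modulo $E_0$ by hypothesis. In every case Lemma \ref{l1} gives $[Q]_e=\mu_0E_0$ with $\mu_0$ skew-adjoint.

Choose representatives for the coefficients of $\mu_0$, replace $\partial$ by $\nabla$, and let $\mu$ be the skew-adjoint part of the result. Subtracting $\mu E$ from $Q$ preserves the symbol and changes $E\cdot Q$ by a divergence. By Lemma \ref{l3}, $Q-\mu E$ is $\simeq$ to an expression of degree greater than $e$. Now repeat. The operators $\mu$ and ${\cal B}$ used at step $e$ have degree at least $e-2$, so their sums are formal series.
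\end{proof}

\begin{theorem}\label{t1}
For every Lagrangian \eqref{L}:
\begin{enumerate}
\item The symbol of $Q$ in Eq.~\eqref{char} depends only on $j$, and it vanishes if and only if $j$ is trivial.
\item The space of laws modulo trivial laws has finite dimension.
\item In the metric case, let $j$ be an exact law with vanishing symbol. Let $\ep^\mu$ be constant, and let $g=\eta+h$ with $\ep^\mu\partial_\mu h=0$. Then, to all orders in $h$, the current $\sqrt{-g}\,j^{\mu\nu}\ep_\nu$ is $\approx$ to an identically conserved current.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the statements in turn.
\begin{enumerate}
\item If the symbol vanishes, Eq.~\eqref{char} and Lemma \ref{l4} give $Q=\mu E+{\cal B}(\delta_\ep\zeta)$. Then $(j+{\cal B}^\dagger E)\cdot\delta_\ep\zeta\doteq0$, so $j+{\cal B}^\dagger E$ is identically conserved.

Conversely, let $j={\cal B}^\dagger E+j'$ with $\nabla\cdot j'=0$. Then $\tilde Q=Q+{\cal B}(\delta_\ep\zeta)$ has the same symbol as $Q$, and $E\cdot\tilde Q\doteq0$ for arbitrary $\ep$. Set the curvature and $\chi$ to zero. The derivatives of an arbitrary $\ep$ span a free module. Lemma \ref{l1} therefore shows that the part of $\tilde Q$ of degree 0 vanishes, and then that its part of degree 1 vanishes modulo $E_0$. The case $j=0$ shows that the symbol is independent of the choice of $Q$.

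\item Symbols are Lorentz invariant elements of $(\R\oplus M)\otimes K_0\otimes V$. The module $M$ is a quotient of $V^*\otimes\R[p]/(\kappa(p^2))$. The second factor contains each space of harmonic polynomials $\deg\kappa$ times, and only finitely many of these spaces can contribute an invariant.

\item Expand in $h$, giving degree 2 to $h$ and its derivatives, and absorb $\sqrt{-g}$ in $E$. The legs $h$ span a module $N$ that is free over the polynomials on the hyperplane $\ep\cdot k=0$. Since $k^2$ does not vanish identically there, the highest-order argument shows that $\kappa(\partial^2)$ is injective on every $N\otimes Y$. This is the only use of regularity in Lemma \ref{l1}. Here $\delta_\ep\zeta=0$, so $E\cdot Q\doteq0$. The induction of Lemma \ref{l4}, now with no quotient and no truncation, gives $Q=\mu E$. Hence $E\cdot Q$ is the divergence of a current that vanishes on shell. The integration by parts leading to Eq.~\eqref{char} shows that $2\partial_\mu(\sqrt{-g}\,j^{\mu\nu}\ep_\nu)$ differs from $E\cdot Q$ by another such divergence. \qedhere
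\end{enumerate}
\end{proof}

\noindent{\bf Remark} {\it A metric takes the form used in statement 3 near any point where it has a nonzero Killing vector. Two exact laws with the same symbol thus give equivalent Killing currents at every order, including those beyond $O(R^D)$.}

\section{Necessary and sufficient conditions for existence}\label{exist}

Fix a compact group $\hat G$ of matrices on $V$ that commute with Lorentz transformations and preserve ${\cal E}$. In the gauge case it must contain the image of $G$.

\begin{definition}
A \emph{generator} is a transformation $\Delta_\ep\psi$ of the following form. In the gauge case, $\Delta_\ep\psi=\tau(\ep)\psi$, where $\tau$ is a $G$-equivariant linear map from the Lie algebra of $G$ to that of $\hat G$. In the metric case, $\Delta_\ep\psi=\sum_r\lambda_r\,\delta_\ep\psi_r$, with distinct real weights $\lambda_r$. The \emph{sectors} $\psi_r=P_r\psi$ are defined by complementary projectors with $1-2P_r\in\hat G$.
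\end{definition}

The symbol $\delta_\ep\psi$ of the usual current or energy-momentum tensor is a generator.

The criterion has to allow for redefinitions $\psi\to\Phi=\psi+(\text{degree}\geq2)$, which may involve $\chi$ and the curvature. Both $\Phi$ and its linearization $\Phi'$ in $\psi$ are invertible as formal series. The redefinition replaces $j$, $E$ and $Q$ by $j\circ\Phi$, $\Phi'^\dagger(E\circ\Phi)$ and $\Phi'^{-1}(Q\circ\Phi)$. It therefore preserves laws, triviality, and every symbol that has no part of degree 0.

We use this freedom as follows. For each $B=W^{\otimes a}\otimes X^{\otimes b}$ and $n\geq1$, choose a linear right inverse $s$ of the projection $\Psi^{\otimes n}\otimes B\to{\cal V}_n(B)$. By complete reducibility, $s$ can be chosen to commute with the Lorentz group, with permutations of like legs, with $\hat G$ on each matter leg separately, and with $G$ on each other leg separately. We say that $L$ is in \emph{normal form} if its terms of degree at least 3 lie in the image of $s$.

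Every Lagrangian \eqref{L} can be brought to normal form. Indeed, its part $L_d$ of degree $d\geq3$ differs from an element of that image by $E_0\cdot\Theta$ plus a flat divergence, with $\Theta$ of degree $d-1$. Substituting $\psi\to\psi-\Theta$ and subtracting a covariant divergence removes the difference, and otherwise changes only terms of higher degree. One proceeds by induction on $d$.

\begin{theorem}\label{t2}
Let $L$ be in normal form, and let $\Delta_\ep\psi$ be a generator. A law with this symbol exists if and only if the following condition holds.
\begin{enumerate}
\item Gauge case: with $\Delta_\ep$ acting as the matrix $\tau(\ep)$ on each matter leg, and not on the other legs,
\begin{equation}
\Delta_\ep L=\sum_wc_w\,[w,\ep]\quad\text{for some local }c_w. \label{gc}
\end{equation}
\item Metric case:
\begin{equation}
L=\sum_rL_r, \label{split}
\end{equation}
where $L_r$ depends only on $g$ and $\psi_r$ if $\lambda_r\neq0$, and only on $g$, $\psi_r$ and $\chi$ if $\lambda_r=0$.
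\end{enumerate}
The law is unique up to equivalence. In the metric case it is
\begin{equation}
j^{\mu\nu}=\sum_r\frac{\lambda_r}{\sqrt{-g}}\,\frac{\delta(\sqrt{-g}L_r)}{\delta g_{\mu\nu}}. \label{hil}
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is Theorem \ref{t1}.

\emph{Sufficiency.} In the gauge case $\nabla\tau(\ep)=\tau(\nabla\ep)$, so the variation of $L$ for arbitrary $\ep(x)$ is $\simeq\Delta_\ep L\simeq0$. Thus $E\cdot\Delta_\ep\psi\doteq{\cal B}(\delta_\ep\zeta)$, and integration by parts gives Eq.~\eqref{char}. In the metric case, multiply the Noether identity of each $L_r$ by $\lambda_r$ and add. The result is Eq.~\eqref{char} with the current \eqref{hil}.

\emph{Necessity.} The condition holds in degree 2. Suppose that it holds for the sum $L'$ of the terms of degree less than $d$, and put $L''=L-L'$. By sufficiency, $(\delta L'/\delta\psi)\cdot\Delta_\ep\psi$ is $\simeq$ to a divergence. Write $Q=\Delta_\ep\psi+Q'$, where $Q'$ has vanishing symbol. Equation \eqref{char} becomes
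\begin{equation}
E\cdot Q'+\frac{\delta L''}{\delta\psi}\cdot\Delta_\ep\psi\simeq\text{a divergence}.
\end{equation}
The second term has degree at least $d$. By Lemma \ref{l4} we may take $Q'$ of degree at least $d-1$. Lemma \ref{l3} then gives $E_0\cdot[Q']_{d-1}+[\Delta_\ep L_d]_d\doteq0$. Therefore each component $s(v)$ of $L_d$, with $v\in{\cal V}_n(W^{\otimes a}\otimes X^{\otimes b})$, satisfies
\begin{equation}
\Delta_\ep v=0\quad\text{in }{\cal V}_n(K_a\otimes X^{\otimes b}). \label{obs}
\end{equation}

In the gauge case this means that $\Delta_\ep v=\sum_l\delta^{(l)}v_l$ for some vertices $v_l$. Both $\Delta_\ep$ and $\delta^{(l)}$ are built from the actions of $\hat G$ and $G$ on single legs, so they commute with $s$. Hence $\Delta_\ep s(v)=\sum_l\delta^{(l)}s(v_l)$, which is Eq.~\eqref{gc} in degree $d$.

In the metric case, use the projectors to assign a definite sector to each matter leg, and let $\lambda_i$ be the weight of leg $i$. The projectors commute with $s$ and $\Delta_\ep$. On such a component $\Delta_\ep$ acts as $\ep\cdot q$ plus terms in $\omega$, where $q=\sum_i\lambda_ip_i$. Applying the map \eqref{pi}, which is also defined for $a=0$, to Eq.~\eqref{obs} gives
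\begin{equation}
(q\wedge k_1\wedge\dots\wedge k_a)\,v=0.
\end{equation}
By Lemma \ref{l2}, the component vanishes unless all the $\lambda_i$ are equal, and equal to zero if a $\chi$ leg is present. This is Eq.~\eqref{split} in degree $d$.
\end{proof}

\noindent{\bf Remark} {\it For a single sector of weight 1, Theorem \ref{t2} says that the total energy-momentum of matter extends to a law if and only if a redefinition removes $\chi$ from all the terms that contain matter.}
\medskip

For scalar matter, no symbols other than generators occur.

\begin{theorem}\label{t3}
Let $D\geq4$, and let $\psi$ be real scalars with ${\cal E}=\Box-m^2$, where $m^2$ is a symmetric matrix. In the gauge case, assume that $\ker m^2$ has no irreducible component in common with the adjoint representation. Let $\hat G$ consist of the orthogonal matrices that commute with $m^2$. Then the symbol of every law is a generator, so Theorem \ref{t2} gives all the laws.
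\end{theorem}

\begin{proof}
Set the curvature and $\chi$ to zero and restrict $\ep$ as in Definition 3, so that $E\cdot Q\doteq0$. In the metric case the part $Q_0$ of degree 0 vanishes, since no Lorentz scalar is linear in $\ep_\mu$ and $\omega_{\mu\nu}$. In the gauge case $Q_0$ is an equivariant map from the Lie algebra to $V$. The equation $E_0\cdot Q_0\doteq0$ puts its image in $\ker m^2$, so again $Q_0=0$.

By Lorentz invariance, the part of degree 1 is $(T+\nu{\cal E})\psi$, where $\nu$ is an operator and $T$ is either $\tau(\ep)$ or $\lambda\,\ep^\mu\partial_\mu$, with matrices $\tau(\ep)$ and $\lambda$. The Levi-Civita tensor cannot appear when $D\geq4$. The equation in degree 2 is
\begin{equation}
{\cal E}T+T^\dagger{\cal E}+{\cal E}(\nu+\nu^\dagger){\cal E}=0.
\end{equation}
Applying it to free solutions shows that $T$ commutes with $m^2$, and hence $T$ and $T^\dagger$ commute with ${\cal E}$. We may now cancel ${\cal E}$ on the left. Applying the result to free solutions gives $T+T^\dagger=0$. Thus $\tau(\ep)$ is antisymmetric and $\lambda$ is symmetric. The spectral projectors of $\lambda$ define the sectors.
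\end{proof}

\section{Examples of theories with and without covariant conservation laws}\label{examples}

In this section $D=4$.

\subsection{Metric-affine and Poincar\'e gauge theories}

Let $\chi$ be the difference between the connection and the Levi-Civita connection. Suppose that the lowest interaction is $\chi\cdot S$, with $S$ bilinear in $\psi$. Integrating by parts off the $\chi$ leg shows that its vertex vanishes only if $S$ vanishes modulo $E_0$. Otherwise $\chi$ appears in the normal form.

For a minimally coupled Dirac field, $S$ is the axial current. It does not vanish modulo $E_0$, since the value of a solution at a point is arbitrary. By Theorem \ref{t2}, no local symmetric tensor with symbol $\delta_\ep\psi$ is conserved for arbitrary torsion. The failure of the Noether identity found in Ref.~\cite{bpt} therefore cannot be repaired by terms with any number of derivatives or curvature factors.

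For one scalar field with the coupling $\chi^\mu\psi\nabla_\mu\psi$, Theorems \ref{t2} and \ref{t3} force every symbol to vanish. This diffeomorphism invariant theory has no nontrivial law at all.

In Einstein--Cartan theory the algebraic equation of the torsion is used. The torsion then belongs to $\psi$, no field $\chi$ remains, and the law exists, in agreement with Ref.~\cite{bpt}.

\subsection{$f(R,T)$ gravity}

Let the matter be one real scalar field, with a potential that starts at quadratic order. Let $f$ be a power series for which the total kinetic term of the scalar does not vanish. There is one sector and no field $\chi$, so the space of laws has dimension one. Every law is equivalent to a constant multiple of the metric variation of the whole action. In particular, the law found in Ref.~\cite{bpt} for $f=f_1(R)+f_2(R,T)$ is the only one.

\subsection{Two scalar octets}

Let $G=SU(3)$, and let $\psi_1,\psi_2$ be massive real octets whose potential depends only on $\psi_1^2+\psi_2^2$. The adjoint representation occurs four times in $\Lambda^2(\mathbf8\oplus\mathbf8)$. By Theorems \ref{t1} and \ref{t3} there are at most four independent laws. There are exactly four, since the currents
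\begin{equation}
f_{abc}\big(\psi_r^b\nabla^\mu\psi_t^c+\psi_t^b\nabla^\mu\psi_r^c\big)\quad(1\leq r\leq t\leq2),\qquad d_{abc}\big(\psi_1^b\nabla^\mu\psi_2^c-\psi_2^b\nabla^\mu\psi_1^c\big)
\end{equation}
are conserved and have independent symbols. Here $f_{abc}$ and $d_{abc}$ are the antisymmetric and symmetric invariant tensors. Only one combination is the variational derivative of $L$ with respect to the potential.

\section{Special cases}\label{special}

\subsection{A law without splitting at order $D$}

The remainder $O(R^D)$ cannot be removed from Eq.~\eqref{split}. To see this we use the Jacobian that Navarro and Navarro \cite{nn} employed to build identically conserved tensors,
\begin{equation}
J=\det(\nabla_\mu I_A),\qquad I_A=\Box^AR,\quad A=0,\dots,D-1.
\end{equation}
Its lowest part has $D$ curvature legs. It is nonzero, being proportional to $\det(k_1,\dots,k_D)$ times the Vandermonde determinant of the $k_l^2$. For scalars $\psi$ and $\chi$, take
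\begin{equation}
L=\tfrac12\psi(\Box-m^2)\psi+J\chi\psi^2.
\end{equation}
With $t$ the metric variation of the action, the exact Noether identity is
\begin{equation}
t\cdot\delta_\ep g+E\,\delta_\ep\psi+\psi^2J\,\ep^\mu\nabla_\mu\chi\doteq0.
\end{equation}
Let $C^{\mu A}$ be the cofactors of $\nabla_\mu I_A$, and let $I_A'$ be the linearization of $I_A$ in the metric. Since $I_A$ is a scalar,
\begin{equation}
J\ep^\mu=\sum_AC^{\mu A}\,\ep^\nu\nabla_\nu I_A=\sum_AC^{\mu A}\,I_A'(\delta_\ep g). \label{cramer}
\end{equation}
Hence
\begin{equation}
j=t+\sum_AI_A'^{\dagger}\big(\psi^2C^{\mu A}\nabla_\mu\chi\big)
\end{equation}
is an exact polynomial law with symbol $\delta_\ep\psi$.

Yet no redefinition removes $\chi$ exactly from the terms containing $\psi$. If one did, varying $\chi$ would show that $J\psi^2$ is $\approx$ to an expression independent of $\psi$. At $\chi=0$ this is false, because the Klein--Gordon equation leaves the value of $\psi$ at a point arbitrary.

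\subsection{Currents that are singular in flat space}

Regularity at zero curvature is essential. If division by $J$ is allowed, Eq.~\eqref{cramer} gives $\ep\simeq0$. Every $Q$ is then of the form ${\cal B}(\delta_\ep g)$, and every exact law becomes trivial. This is an instance of Gromov's observation that generic underdetermined linear equations can be solved by differential operators \cite{gro}.

\section{Conclusions}

For the Lagrangians \eqref{L}, we have replaced the sufficient conditions of Ref.~\cite{bpt} by the following statements.
\begin{itemize}
\item A law is fixed by its symbol, and there are finitely many independent laws.
\item A generator is the symbol of a law if and only if the normal form of the Lagrangian satisfies Eq.~\eqref{gc} or Eq.~\eqref{split}.
\item For scalar matter in a metric theory with $D\geq4$, every law comes from Noether's second theorem applied to separately invariant terms of the action.
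\end{itemize}
In the metric case these statements hold modulo $O(R^D)$, and the splitting criterion fails beyond that order. We have not decided whether an exact law with vanishing symbol is exactly trivial, although its Killing currents are trivial to all orders. Matter with its own gauge invariance, and laws that require the field equations of $\zeta$, are not covered.

\end{document}
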